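\documentclass[12pt,twoside]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\per}{per}

\title[The tail of the hyperbolic zero set]{A phase transition for the tail of the zero set of the hyperbolic Gaussian analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeroes of the hyperbolic Gaussian analytic function form a family of invariant point processes on the unit disc, indexed by an intensity $L>0$. We ask whether the zeroes close to the unit circle remember anything about the function near the origin. For $L<1/2$ they do. We prove that for $2/3<L<1$ they do not: the tail $\sigma$-algebra is trivial, although the process is not determinantal and its correlations are not integrable. The proof combines Gaussian integration by parts with an FKG inequality for an auxiliary permanental process.
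\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $a_0,a_1,\dots$ be independent standard complex Gaussians. For $L>0$, the hyperbolic Gaussian analytic function (GAF) of intensity $L$ is
\[
f_L(z)=\sum_{n=0}^\infty a_nc_nz^n,\qquad c_n^2=\frac{\Gamma(L+n)}{\Gamma(L)\,n!},\qquad z\in\D.
\]
Its covariance kernel is $K_L(z,w)=(1-z\overline w)^{-L}$. The law of its zero set $Z_L$ is preserved by every automorphism of the disc; see \cite{HKPV} for background. We write $D_r=D(0,r)$, and $n_L(r)$ for the number of zeroes in $D_r$.

Buckley \cite{Buc} found that the order of growth of the variance of $n_L(r)$ changes at $L=1/2$, and raised the question of what else about the zero set changes there. Buckley and Nishry \cite{BN} then showed that $n_L(r)$ is asymptotically normal for $L\ge1/2$, whereas for $L<1/2$
\begin{equation}\label{BNlimit}
\frac{n_L(r)-\E[n_L(r)]}{\sqrt{\V[n_L(r)]}}\longrightarrow-\Big(\sum_{n=0}^\infty c_n^4\Big)^{-1/2}\sum_{n=0}^\infty c_n^2(|a_n|^2-1)
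\end{equation}
in mean square as $r\to1^-$. So when $L<1/2$ one learns something about $|f_L(0)|=|a_0|$ merely by counting zeroes near the circle. When $L\ge1/2$ counting no longer works, but this says nothing about more elaborate uses of the same zeroes. The full zero set is very informative: by a theorem of Peres and Vir\'ag \cite[Theorem 6]{PV} it determines $|f_L|$, for every $L$.

The way to consider all statistics at once is to study the tail $\sigma$-algebra
\[
\cT_L=\bigcap_{r<1}\cF_r,\qquad \cF_r=\sigma\big(Z_L\cap\{|z|>r\}\big).
\]
Kolmogorov's zero--one law does not apply to it, because changing one coefficient moves every zero. For $L=1$ the zeroes are determinantal \cite{PV}, and so $\cT_1$ is trivial by the general theorem of Osada and Osada \cite{OO} and of Bufetov, Qiu and Shamov \cite{BQS}; see also \cite{Lyo18}. No other $Z_L$ is determinantal.

There are reasons to expect long memory as soon as $L<1$. The truncated two-point function of the zeroes is then positive at large distances, and decays like $(1-|z|^2)^L$ \cite[Section 2]{PV}. This is not integrable with respect to hyperbolic area. Moreover, large holes become so likely that the logarithm of their probability is negligible compared with their area \cite{BNPS}. Our main result is that the zeroes nevertheless forget the interior completely, well inside this regime.

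\begin{thm}\label{main}
(a) If $2/3<L<1$, then every event in $\cT_L$ has probability $0$ or $1$.

(b) If $0<L<1/2$, then $\cT_L$ is not trivial.
\end{thm}

\begin{rems}
1. Part (b) is a direct consequence of \eqref{BNlimit}, and the content of the theorem is part (a). Together they show that the processes $Z_L$ undergo a phase transition, and that it does not take place at $L=1$.

2. By reverse martingale convergence, (a) means that
\[
\sup_{B'\in\cF_r}|\PP(B\cap B')-\PP(B)\PP(B')|\to0\qquad\text{as }r\to1^-
\]
for every event $B$. In particular, the zeroes outside $D_r$ are asymptotically independent of $|f_L(0)|$, although the zero set as a whole determines it.

3. We have not located the transition: the range $1/2\le L\le2/3$ remains open. The problem resembles reconstruction on a tree, with $L=1/2$ in the role of the Kesten--Stigum bound. We expect $1/2$ to be the true threshold, but on trees that bound is sharp for some models and not for others \cite{Mos}. Our method is specific to $L<1$, and we do not discuss $L>1$.
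\end{rems}

The proof passes through a second point process. For $0<L<1$ put
\[
dU(z)=\frac{1-L}{\pi}(1-|z|^2)^{L-2}\,dm(z),
\]
where $m$ is Lebesgue measure. Given $f_L$, let $X_L$ be a Poisson process with intensity $|f_L|^2dU$. Thus $X_L$ is a permanental process, which we regard as a noisy observation of $|f_L|$. Our second result bounds the information contained in any part of it.

\begin{thm}\label{info}
Let $0<L<1$ and $\eps>0$. There is a constant $C=C(L,\eps)$ such that, for every Borel set $A\subset\D$,
\[
\V\Big[\E\big[\log|f_L(0)|^2\,\big|\,X_L\cap A\big]\Big]\le C\int_A(1-|z|)^{\frac{3L}2-2-\eps}\,dm(z).
\]
\end{thm}

A covariance computation gives such a bound only for predictors that are linear in the configuration. To treat the optimal predictor we use two facts. First, at this particular intensity the permanental process satisfies the FKG inequality. Adding a point at $x$ can therefore only increase the prediction, and the mean size of the increase is of order at most $(1-|x|)^L$. Second, Gaussian integration by parts expresses the variance of the prediction in terms of the \emph{first} moments of these increments, at the cost of a factor $(1-|x|)^{L/2}$. The product of the two factors is integrable against hyperbolic area when $L>2/3$. The zeroes themselves repel at short range and satisfy no FKG inequality. However, in a suitable approximation of $f_L$ they are determinantal once the permanental process is given, and this lets us transfer the estimate to them.

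The algebra behind both the FKG inequality and the determinantal structure is that of Peres and Vir\'ag \cite[Section 3]{PV}, who introduced Borchardt's identity to the subject. The determinantal processes that appear are the reduced Palm measures of theirs \cite{ST}. The FKG inequality amounts to the log-supermodularity of permanents of the Szeg\H o kernel. Sra \cite{Sra} recently proved an inequality of this type for a class of inverse $M$-matrices, by a different method. Our way of comparing covariances by means of monotone functions goes back to Newman \cite{New}.

The paper is organised as follows. Section~\ref{key} contains the key lemma, and the approximation of $f_L$ to which it applies. We prove Theorem~\ref{info} in Section~\ref{infoproof} and Theorem~\ref{main} in Section~\ref{mainproof}.

We write $\V$ for the variance and $\|\cdot\|_p$ for the $L^p(\PP)$ norm. The notation $a\lesssim b$ stands for $a\le Cb$, where $C$ may depend on $L$ and on fixed exponents such as $\eps$ and $p$, but on nothing else. To \emph{weight} a probability measure by a non-negative function is to multiply by that function and normalise. A function $\Theta$ of a point configuration is \emph{increasing} if $\Theta(\xi)\le\Theta(\xi')$ whenever $\xi\subset\xi'$.

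\section{The key lemma}\label{key}

We begin with the series $f_1(z)=\sum a_nz^n$, whose covariance is the Szeg\H o kernel $S(z,w)=(1-z\overline w)^{-1}$. For a finite set $\xi\subset\D$ and a kernel $K$, let $K[\xi]$ be the matrix $(K(x,y))_{x,y\in\xi}$. By Wick's formula,
\[
W(\xi):=\E\prod_{x\in\xi}|f_1(x)|^2=\per S[\xi].
\]
Let $\PP_\xi$ be the law of $f_1$ weighted by $\prod_{x\in\xi}|f_1(x)|^2$, and let $\E_\xi$ be the corresponding expectation.

Let $A^2\subset L^2(\D,m)$ be the Bergman space, with reproducing kernel $Q=S^2/\pi$. We write $Q_\xi$ for the reproducing kernel of the subspace of functions that vanish on $\xi$. If $\xi\subset\xi'$, then $Q_\xi-Q_{\xi'}$ is the kernel of an orthogonal projection of rank $\#(\xi'\setminus\xi)$. In particular it is non-negative on the diagonal.

\begin{lemma}\label{keylemma}
(a) Under $\PP_\xi$ the zeroes form a determinantal process with kernel $Q_\xi$ with respect to $m$.

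(b) For each $x\in\D$, the quantity $\E_\xi|f_1(x)|^2$ is increasing in $\xi$. For $x\notin\xi$ it equals $W(\xi\cup\{x\})/W(\xi)$.

(c) Let $u(\xi)=\E_\xi\log|f_1(0)|^2$. If $\xi\subset\xi'$, then
\[
u(\xi')-u(\xi)=\int_\D(Q_\xi-Q_{\xi'})(z,z)\log\frac1{|z|^2}\,dm(z).
\]
In particular, $u$ is increasing.
\end{lemma}

\begin{proof}
Let $b_\xi$ be the finite Blaschke product with zero set $\xi$. We use the following identities, for disjoint finite sets $\xi$ and $\zeta$; see \cite[Section 3]{PV}. Cauchy's determinant formula gives
\begin{equation}\label{cauchy}
\det S[\zeta]=\prod_{z\in\zeta}|b_\zeta'(z)|,\qquad
\det S[\xi\cup\zeta]=\det S[\xi]\,\det S[\zeta]\prod_{x\in\xi}|b_\zeta(x)|^2.
\end{equation}
Borchardt's identity reads
\begin{equation}\label{borchardt}
W(\xi)\det S[\xi]=\pi^{\#\xi}\det Q[\xi].
\end{equation}
Taking a Schur complement gives $\det Q[\xi\cup\zeta]=\det Q[\xi]\det Q_\xi[\zeta]$. Finally, $f_1$ conditioned to vanish on $\zeta$ has the law of $b_\zeta f_1$.

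(a) By the Kac--Rice formula with weights \cite[Chapter 6]{AW}, the $k$-point intensity of the zeroes under $\PP_\xi$, at a set $\zeta$ of $k$ points disjoint from $\xi$, is
\[
\frac{\E\Big[\prod_{z\in\zeta}|f_1'(z)|^2\prod_{x\in\xi}|f_1(x)|^2\,\Big|\,f_1|_\zeta=0\Big]}{\pi^k\det S[\zeta]\;W(\xi)}
=\frac{\prod_{z\in\zeta}|b_\zeta'(z)|^2\prod_{x\in\xi}|b_\zeta(x)|^2\;W(\xi\cup\zeta)}{\pi^k\det S[\zeta]\;W(\xi)}.
\]
By \eqref{cauchy} and \eqref{borchardt}, this equals
\[
\frac{W(\xi\cup\zeta)\det S[\xi\cup\zeta]}{\pi^k\,W(\xi)\det S[\xi]}=\frac{\det Q[\xi\cup\zeta]}{\det Q[\xi]}=\det Q_\xi[\zeta].
\]

(b) For $x\notin\xi$ the same identities give
\[
\E_\xi|f_1(x)|^2=\frac{W(\xi\cup\{x\})}{W(\xi)}=\pi(1-|x|^2)\frac{Q_\xi(x,x)}{|b_\xi(x)|^2}.
\]
The functions in $A^2$ that vanish on $\xi$ are exactly the products $b_\xi h$ with $h\in A^2$. Hence
\[
\frac{Q_\xi(x,x)}{|b_\xi(x)|^2}=\sup\Big\{|h(x)|^2:\ h\in A^2,\ \int_\D|h|^2|b_\xi|^2\,dm\le1\Big\}.
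\]
Enlarging $\xi$ decreases $|b_\xi|$ pointwise, and so increases the supremum. This proves the monotonicity when $x$ lies outside the configurations being compared. The general case follows by continuity in $x$.

(c) By Jensen's formula and (a), for every $r<1$,
\[
u(\xi)=\int_{-\pi}^{\pi}\E_\xi\log|f_1(re^{i\theta})|^2\,\frac{d\theta}{2\pi}-\int_{D_r}Q_\xi(z,z)\log\frac{r^2}{|z|^2}\,dm(z).
\]
The variable $(1-|z|^2)^{1/2}f_1(z)$ is a standard complex Gaussian. Its covariance with each $f_1(x)$, $x\in\xi$, tends to $0$ uniformly as $|z|\to1$. It is therefore asymptotically independent of the weight defining $\PP_\xi$, and by uniform integrability
\[
\E_\xi\log|f_1(z)|^2-\E\log|f_1(z)|^2\to0
\]
uniformly as $|z|\to1$. The same holds for $\xi'$. Subtract the formula for $u(\xi)$ from the formula for $u(\xi')$ and let $r\to1^-$, using monotone convergence.
\end{proof}

We now connect the lemma with $f_L$. \emph{From here on $0<L<1$ is fixed.} We have $c_0=1$ and
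\[
\frac1{c_{n+1}^2}-\frac1{c_n^2}=(1-L)\frac{n!\,\Gamma(L)}{\Gamma(n+L+1)}=\int_\D|z|^{2n}(1-|z|^2)\,dU(z).
\]
Therefore $c_n^{-2}=1+\int_\D(1-|z|^{2n})\,dU(z)$. We truncate this integral. For $0<\rho<1$ define
\begin{equation}\label{trunc}
\frac1{\sigma_n^2}=1+\int_{D_\rho}(1-|z|^{2n})\,dU(z),\qquad f(z)=\sum_{n=0}^\infty a_n\sigma_nz^n.
\end{equation}
Given $f$, let $X$ be a Poisson process on $D_\rho$ with intensity $|f|^2dU$. It is almost surely finite. We suppress $\rho$ from the notation, and stress that all implied constants will be independent of $\rho$.

We have $f(0)=a_0$ and $c_n\le\sigma_n\le1$, and $\sigma_n\to c_n$ as $\rho\to1^-$. Hence, almost surely, $f\to f_L$ locally uniformly. We also have
\begin{equation}\label{varbound}
\E|f(z)|^2\lesssim(1-|z|)^{-L}\qquad\text{whenever }1-|z|\ge\frac{1-\rho}4.
\end{equation}
To see this, let $n\ge1$ and $N=\min\{n,(1-\rho)^{-1}\}$. On $D_{1-1/N}$ we have $|z|^{2n}\le e^{-2}$. Since $1+U(D_r)=(1-r^2)^{L-1}$, it follows that $\sigma_n^{-2}\ge(1-e^{-2})(N/2)^{1-L}$. Thus $\sigma_n^2\lesssim n^{L-1}+(1-\rho)^{1-L}$, and summing over $n$ gives \eqref{varbound}.

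We shall condition on parts of $X$. Let $A\subset D_\rho$ be a Borel set and let $\eta\subset A$ be finite. Define a law $\PP^\eta$ for the pair $(f,X)$ as follows. Weight the law of $f$ by
\begin{equation}\label{posterior}
\exp\Big(-\int_A|f|^2\,dU\Big)\prod_{x\in\eta}|f(x)|^2.
\end{equation}
Then, given $f$, let $X$ be the union of $\eta$ and a Poisson process on $D_\rho\setminus A$ with intensity $|f|^2dU$. By Bayes' formula, $\PP^\eta$ is a version of the conditional law of $(f,X)$ given $X\cap A=\eta$. We always use this version, and write $\E^\eta$ for its expectation.

We need the following inequality of Holley and Preston for point processes \cite{Pre}, \cite[Theorem 1.1]{GK}. Let $\Pi$ be the law of a Poisson process with finite non-atomic intensity, and let $p,p'$ be strictly positive probability densities with respect to $\Pi$. Suppose that
\[
\frac{p(\xi\cup\{x\})}{p(\xi)}\le\frac{p'(\xi'\cup\{x\})}{p'(\xi')}\qquad\text{whenever }\xi\subset\xi'\text{ and }x\notin\xi'.
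\]
Then $\int\Theta p\,d\Pi\le\int\Theta p'\,d\Pi$ for every bounded increasing $\Theta$. By truncation, boundedness can be dropped.

\begin{lemma}\label{model}
Let $M=1+U(D_\rho)$.

(a) Given $X=\xi$, the function $\sqrt M f$ has law $\PP_\xi$. Under $\PP^\eta$ the same is true.

(b) If $\Theta_1$ and $\Theta_2$ are increasing and square integrable, then $\cov[\Theta_1(X),\Theta_2(X)]\ge0$.

(c) If $\Theta$ is increasing, then so is $\eta\mapsto\E^\eta\Theta(X)$.
\end{lemma}

\begin{proof}
Put $\mu_n=M^{-1}\int_{D_\rho}|z|^{2n}dU$, so that $\mu_n<1$ and $\sum\mu_n<\infty$. The $n$th coefficient of $g=\sqrt Mf$ has variance $(1-\mu_n)^{-1}$. Hence the law of $g$ is that of $f_1$ weighted by
\[
\exp\Big(\sum_{n=0}^\infty\mu_n|a_n|^2\Big)=\exp\Big(\frac1M\int_{D_\rho}|f_1|^2\,dU\Big).
\]
Let $\Pi$ be the law of the Poisson process on $D_\rho$ with intensity $U/M$. Given $g$, the density of $X$ with respect to $\Pi$ is a fixed constant times
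\[
\exp\Big(-\frac1M\int_{D_\rho}|g|^2\,dU\Big)\prod_{x\in\xi}|g(x)|^2.
\]
The two exponentials cancel. So the law of $(g,X)$ is the product of the law of $f_1$ and $\Pi$, weighted by $\prod_{x\in\xi}|g(x)|^2$. This gives the first claim of (a), and shows that $X$ has a density $p$ proportional to $W$.

The same cancellation occurs under $\PP^\eta$. It gives the second claim of (a), and shows that $X\setminus A$ has a density proportional to $\zeta\mapsto W(\eta\cup\zeta)$ with respect to the Poisson process on $D_\rho\setminus A$ with intensity $U/M$.

By Lemma~\ref{keylemma}(b), the ratio $p(\xi\cup\{x\})/p(\xi)$ is increasing in $\xi$. If $\Theta_1$ is positive, bounded and increasing, the Holley--Preston inequality therefore applies to $p$ and $p'=p\,\Theta_1/\E\Theta_1(X)$. This gives (b) for such $\Theta_1$. The general case follows by truncating and adding a constant.

Likewise, if $\eta\subset\eta'$, the inequality applies to the densities proportional to $W(\eta\cup\cdot)$ and $W(\eta'\cup\cdot)$. Since also $\Theta(\eta\cup\zeta)\le\Theta(\eta'\cup\zeta)$, we obtain (c).
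\end{proof}

\section{Proof of Theorem \ref{info}}\label{infoproof}

We first prove the estimate for the truncated model \eqref{trunc}. Fix a Borel set $A\subset D_\rho$ and write
\[
Y=X\cap A,\qquad \Psi=\log|a_0|^2,\qquad G(\eta)=\E^\eta\Psi,\qquad \lambda_x(\eta)=\E^\eta|f(x)|^2.
\]
By Lemma~\ref{model}(a),
\begin{equation}\label{Gformula}
G(\eta)=\E^\eta[u(X)]-\log M,\qquad \lambda_x(\eta)=\frac1M\,\E^\eta\big[\E_X|f_1(x)|^2\big].
\end{equation}
So Lemmas~\ref{keylemma} and \ref{model}(c) show that $G$ and $\lambda_x$ are increasing.

We shall have to divide by $\lambda_x$. The variable $|f(x)|^2$ does not even have an integrable reciprocal, but its conditional expectation behaves much better.

\begin{lemma}\label{negative}
For every $p\ge1$ and $x\in D_\rho$, we have $\|\lambda_x(Y)^{-1}\|_p\lesssim(1-|x|)^L$.
\end{lemma}

\begin{proof}
Put $\delta=1-|x|$ and $F=\delta^{L/2}f$. Let $J$ be the mean of $\log|F|$ over the circle $|z-x|=\delta/2$. Jensen's formula gives
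\[
\log|F(x)|=J-\sum_{\substack{f(z)=0\\|z-x|<\delta/2}}\log\frac{\delta/2}{|z-x|}.
\]
Given $X$, the zeroes in this disc have intensity $Q_X(z,z)\le Q(z,z)\le4/(\pi\delta^2)$. So the conditional mean of the sum is at most $1/2$. By Jensen's inequality, applied twice,
\[
\big(\delta^L\lambda_x(Y)\big)^{-p}\le\exp\big(-2p\,\E[\log|F(x)|\mid Y]\big)\le e^{p}\,\E\big[e^{-2pJ}\mid Y\big].
\]
It remains to bound every moment of $e^{-J}$, uniformly in $x$ and $\rho$.

Let $J^+$ and $J^-$ be the means of the positive and negative parts of $\log|F|$ over the same circle. At points of $D(x,\delta/4)$ the Poisson kernel lies between $1/3$ and $3$, so $\log|F|\le3J^+-\frac13J^-$ on that disc. Consequently
\[
e^{-J}\le e^{J^-}\le\Big(1+\sup_{D(x,\delta/2)}|F|\Big)^9\Big(\sup_{D(x,\delta/4)}|F|\Big)^{-3}.
\]
The first supremum has bounded moments of every order. This follows from the sub-mean value inequality on $D(x,3\delta/4)$, where \eqref{varbound} gives $\E|F|^2\lesssim1$.

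For the second supremum, fix distinct points $w_1,\dots,w_k\in D_{1/10}$, and put
\[
z_j=\frac{x+w_j}{1+\overline xw_j}\in D(x,\delta/4).
\]
Since $\sigma_n\ge c_n$, the covariance matrix of $(f(z_j))_j$ dominates that of $(f_L(z_j))_j$. By M\"obius invariance, the \emph{correlation} matrices of $(f_L(z_j))_j$ and $(f_L(w_j))_j$ have the same determinant, and it is positive. Hence the covariance matrix of $(F(z_j))_j$ has determinant bounded below by a constant depending only on $k$ and $L$. The density of this vector is therefore bounded, and
\[
\PP\Big(\sup_{D(x,\delta/4)}|F|<t\Big)\le C(k,L)\,t^{2k},\qquad t>0.
\]
As $k$ is arbitrary, the second supremum has bounded negative moments of every order. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{truncinfo}
For every $0<\eps<1$,
\[
\V[G(Y)]\lesssim\int_A(1-|x|)^{\frac{3L}2-2-\eps}\,dm(x).
\]
\end{prop}

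\begin{proof}
For $x\in A$ write $\nabla_xG(\eta)=G(\eta\cup\{x\})-G(\eta)\ge0$.

\emph{The mean effect of one point.} By \eqref{posterior}, adding $x$ to $\eta$ weights the law of $f$ by $|f(x)|^2$. Therefore
\[
\Gamma_x:=\lambda_x(Y)\,\nabla_xG(Y)=\cov\big[\Psi,|f(x)|^2\,\big|\,Y\big],
\]
and $\Gamma_x\ge0$. Now $f(x)$ is the sum of $a_0$ and an independent centred variable, and $|a_0|^2$ is a standard exponential. So
\[
\cov\big[\Psi,|f(x)|^2\big]=\cov\big[\log|a_0|^2,|a_0|^2\big]=1.
\]
By the law of total covariance, the left-hand side equals $\E\Gamma_x+\cov[G(Y),\lambda_x(Y)]$. Both $G(Y)$ and $\lambda_x(Y)$ are increasing functions of $X$, so their covariance is non-negative by Lemma~\ref{model}(b). We conclude that
\begin{equation}\label{firstmoment}
\E\Gamma_x\le1.
\end{equation}

\emph{Integration by parts.} Let $G_N=\max\{-N,\min\{G,N\}\}$, so that $0\le\nabla_xG_N\le\nabla_xG$. Write $a_0=\sqrt s\,e^{i\theta}$, where $s$ is a standard exponential independent of $\theta$. Fix $\theta,a_1,a_2,\dots$, and regard
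\[
\Phi(s)=\E[G_N(Y)\mid f]=e^{-\int_A|f|^2dU}\sum_{k=0}^\infty\frac1{k!}\int_{A^k}G_N(\{x_1,\dots,x_k\})\prod_{j=1}^k|f(x_j)|^2\,dU(x_j)
\]
as a function of $s>0$. It is bounded and continuously differentiable. Differentiating term by term gives
\[
\Phi'(s)=\int_A\E[\nabla_xG_N(Y)\mid f]\;\frac{\partial}{\partial s}|f(x)|^2\,dU(x),\qquad\text{where }\ \Big|\frac{\partial}{\partial s}|f(x)|^2\Big|\le\frac{|f(x)|}{\sqrt s}.
\]
Let $\gamma=-\E\Psi$ be Euler's constant, and put
\[
\tau(s)=e^s\int_s^\infty(\log v+\gamma)e^{-v}\,dv=-e^s\int_0^s(\log v+\gamma)e^{-v}\,dv.
\]
The first expression is $O(\log s)$ as $s\to\infty$, and the second is $O(s\log\frac1s)$ as $s\to0$. Thus $|\tau(s)|\lesssim\sqrt s$. Integrating by parts, we get
\[
\Big|\int_0^\infty(\log s+\gamma)\Phi(s)e^{-s}\,ds\Big|\le\int_0^\infty|\tau(s)\Phi'(s)|e^{-s}\,ds.
\]
Averaging over $\theta,a_1,a_2,\dots$ yields
\[
\cov[G(Y),G_N(Y)]=\cov[\Psi,G_N(Y)]\lesssim\int_A\E\big[\nabla_xG(Y)\,|f(x)|\big]\,dU(x).
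\]
Let $N\to\infty$, and use $\E[|f(x)|\mid Y]\le\lambda_x(Y)^{1/2}$. We obtain
\begin{equation}\label{ibp}
\V[G(Y)]\lesssim\int_A\E\big[\Gamma_x\,\lambda_x(Y)^{-1/2}\big]\,dU(x).
\end{equation}

\emph{Conclusion.} Put $\delta=1-|x|$. By \eqref{varbound},
\[
\|\Gamma_x\|_2\le2\|\Psi\|_4\,\big\||f(x)|^2\big\|_4\lesssim\delta^{-L}.
\]
H\"older's inequality, \eqref{firstmoment} and Lemma~\ref{negative} now give
\[
\E\big[\Gamma_x\lambda_x(Y)^{-1/2}\big]\le(\E\Gamma_x)^{1-\eps}\Big(\|\Gamma_x\|_2\,\big\|\lambda_x(Y)^{-\frac1{2\eps}}\big\|_2\Big)^{\eps}\lesssim\delta^{\frac L2-\eps L}.
\]
We insert this in \eqref{ibp} and note that $dU\lesssim\delta^{L-2}dm$.
\end{proof}

\begin{rem}
The exponent $3L/2$ comes from the bound on $\frac{\partial}{\partial s}|f(x)|^2$, which ignores the cancellation due to the argument of $\overline{a_0}f(x)$. On average this derivative equals $1$, whereas its typical size is $\delta^{-L/2}$. If one could use the average in the presence of the weight $\nabla_xG$, the exponent would become $2L$ and the threshold $1/2$. We have not been able to justify this.
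\end{rem}

\begin{proof}[Proof of Theorem \ref{info}]
We may assume that $\eps<1$. Suppose first that $A$ is relatively compact in $\D$, so that $A\subset D_\rho$ for $\rho$ close to $1$. Let $I$ denote the integral in the statement. For every bounded measurable $H$, Proposition~\ref{truncinfo} gives
\[
\cov[\Psi,H(X\cap A)]^2\lesssim I\cdot\V[H(X\cap A)].
\]
As $\rho\to1^-$ we have $f\to f_L$ uniformly on $A$, almost surely. Given the coefficients $(a_n)$, the law of $X\cap A$ therefore converges in total variation to that of $X_L\cap A$. By dominated convergence, the inequality holds with $X_L$ in place of $X$. Letting $H$ approach $\E[\Psi\mid X_L\cap A]$ in mean square proves the theorem for such $A$. For a general $A$, apply this to $A\cap D_r$ and use martingale convergence.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

We need two standard facts about determinantal processes whose kernels define locally trace class positive contractions. First, they are negatively associated: bounded increasing functions that depend on disjoint sets have non-positive covariance \cite[Theorem 3.7]{Lyo14}. Second, if two such operators are ordered, then the process with the larger operator stochastically dominates the other \cite{Gol}, \cite[Section 3]{Lyo14}. By truncation, both statements extend to square integrable functions.

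Let $E_1$ and $E_2$ be disjoint, relatively compact Borel subsets of $\D$. Let $N_i$ be the number of zeroes in $E_i$, and let $F_i$ be a function of the zeroes in $E_i$ with values in $[0,1]$. The functions $N_i\pm F_i$ are increasing. We apply negative association to the pairs $(N_1+F_1,N_2\pm F_2)$ and $(N_1-F_1,N_2\mp F_2)$, and add the results. By Lemma~\ref{keylemma}(a), this gives
\begin{equation}\label{NA}
\big|\cov_\xi[F_1,F_2]\big|\le-\cov_\xi[N_1,N_2]=\int_{E_1}\int_{E_2}|Q_\xi(z,w)|^2\,dm(w)\,dm(z),
\end{equation}
where $\cov_\xi$ is the covariance under $\PP_\xi$. Similarly, stochastic domination applied to $N_i\pm F_i$ gives
\begin{equation}\label{dom}
\big|\E_\xi F_i-\E_{\xi'}F_i\big|\le\int_{E_i}(Q_\xi-Q_{\xi'})(z,z)\,dm(z)\qquad\text{for }\xi\subset\xi'.
\end{equation}

The next proposition carries the estimate of Section~\ref{infoproof} over to the zeroes. The radius $R$ in it is auxiliary: it will tend to $1$ only after the set $E_2$ has been moved out to the circle.

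\begin{prop}\label{transfer}
Let $2/3<L<1$ and $\kappa=(3L-2)/8$. Fix $r_0,R\in(0,1)$ and put $\ell=\log(1/r_0^2)$. For each $\rho\in(R,1)$ there is a measure $\beta_\rho$ on $\D$, with total mass bounded independently of $\rho$, that has the following property. If $E_1=D_{r_0}$, and $E_2$, $F_1$, $F_2$ are as above, then for the zeroes of the truncated function $f$,
\[
\big|\cov[F_1,F_2]\big|\le\frac{C}{\ell}(1-R)^{\kappa}+\beta_\rho(E_2),
\]
where $C$ depends only on $L$.
\end{prop}

\begin{proof}
Take $A=D_\rho\setminus D_R$ and $Y=X\cap A$, and put $\phi_i(\xi)=\E_\xi F_i$. By Lemma~\ref{model}(a),
\begin{equation}\label{threeterms}
\cov[F_1,F_2]=\E\big[\cov_X[F_1,F_2]\big]+\cov\big[\phi_1(X),\phi_2(X)-\phi_2(Y)\big]+\cov\big[\phi_1(X),\phi_2(Y)\big].
\end{equation}
Define
\[
d\beta_\rho(w)=\E\Big[\int_{D_{r_0}}|Q_X(z,w)|^2\,dm(z)+(Q_Y-Q_X)(w,w)\Big]\,dm(w).
\]
By \eqref{NA} and \eqref{dom}, the first two terms on the right of \eqref{threeterms} are together at most $\beta_\rho(E_2)$ in absolute value.

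To bound the mass of $\beta_\rho$, note that $Q_X$ is a projection, and that $Q_Y-Q_X$ is a projection of rank $\#(X\cap D_R)$. Since $\E|f(z)|^2\le(1-|z|^2)^{-1}$, we get
\[
\beta_\rho(\D)=\E\int_{D_{r_0}}Q_X(z,z)\,dm(z)+\E\,\#(X\cap D_R)\le\frac{r_0^2}{1-r_0^2}+\frac{U(D_R)}{1-R^2}.
\]

We turn to the third term. On $D_{r_0}$ we have $\log(1/|z|^2)\ge\ell$. So \eqref{dom} and Lemma~\ref{keylemma}(c) show that
\[
|\phi_1(\xi')-\phi_1(\xi)|\le\frac{u(\xi')-u(\xi)}{\ell}\qquad\text{for }\xi\subset\xi'.
\]
In other words, both functions $u/\ell\pm\phi_1$ are increasing. Put $\widehat\phi(\eta)=\E^\eta\phi_1(X)$. By Lemma~\ref{model}(c) and \eqref{Gformula}, both functions $G/\ell\pm\widehat\phi$ are increasing too. By Lemma~\ref{model}(b) their covariance is non-negative, which says exactly that
\[
\V\big[\widehat\phi(Y)\big]\le\ell^{-2}\,\V[G(Y)].
\]
Proposition~\ref{truncinfo} with $\eps=2\kappa$ gives $\V[G(Y)]\lesssim(1-R)^{2\kappa}$, because $\frac{3L}2-1=4\kappa$. Therefore
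\[
\big|\cov[\phi_1(X),\phi_2(Y)]\big|=\big|\cov[\widehat\phi(Y),\phi_2(Y)]\big|\le\V\big[\widehat\phi(Y)\big]^{1/2}\lesssim\frac{(1-R)^\kappa}{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Fix $r_0$ and $R$. The measures $\beta_\rho$ have bounded mass, so along some sequence $\rho_j\to1^-$ they converge vaguely on $\D$ to a finite measure $\beta$. This measure depends on $r_0$ and $R$, but not on $E_2$, $F_1$ or $F_2$.

Let $r\in(r_0,1)$. Suppose first that each $F_i$ is a continuous $[0,1]$-valued function of finitely many linear statistics. The test functions are to be continuous, with compact support in $D_{r_0}$ for $F_1$, and with support in a compact set $E_2\subset\{r<|z|<1\}$ for $F_2$. By Hurwitz's theorem, the values of $F_1$ and $F_2$ at the zero set of $f$ converge almost surely to their values at $Z_L$. Moreover, $\limsup_j\beta_{\rho_j}(E_2)\le\beta(E_2)$ because $E_2$ is compact. Proposition~\ref{transfer} thus gives
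\begin{equation}\label{final}
\big|\cov[F_1(Z_L),F_2(Z_L)]\big|\le\frac C\ell(1-R)^\kappa+\beta\big(\{r<|z|<1\}\big).
\end{equation}
These linear statistics generate $\sigma(Z_L\cap D_{r_0})$ and $\cF_r$ respectively. By approximation in mean square, \eqref{final} therefore holds for the indicators of any two events $B_1\in\sigma(Z_L\cap D_{r_0})$ and $B_2\in\cF_r$.

Now take $B_2\in\cT_L$, so that every $r$ is allowed. Since $\beta$ is finite, letting $r\to1^-$ gives
\[
|\PP(B_1\cap B_2)-\PP(B_1)\PP(B_2)|\le\frac C\ell(1-R)^\kappa.
\]
The left-hand side does not involve $R$, so it vanishes. Thus $B_2$ is independent of $Z_L\cap D_{r_0}$ for every $r_0<1$. It is then independent of $Z_L$, and hence of itself.

(b) Choose radii $r_k\to1^-$ along which the convergence in \eqref{BNlimit} holds almost surely. We have $\V[n_L(r)]\to\infty$ by \cite{Buc}. So the upper limit of the left-hand side of \eqref{BNlimit} along $(r_k)$ is unchanged when finitely many zeroes are deleted, and it is therefore $\cT_L$-measurable. It is almost surely equal to the right-hand side of \eqref{BNlimit}, which has variance $1$.
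\end{proof}

\end{document}
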